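\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dcc}{\mathrm{D}^{cc}}
\newcommand{\Rcc}{\mathrm{R}^{cc}}
\newcommand{\Qcc}{\mathrm{Q}^{cc}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\UDISJ}{\mathrm{UDISJ}}
\newcommand{\mbs}{\mathrm{MBS}}
\newcommand{\mcc}{\mathrm{MCC}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\E}{\mathbb{E}}

\title{No Exponential Quantum Advantage for AND-Functions\\
in the Number-on-Forehead Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

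\begin{document}
\maketitle

\begin{abstract}
Which total functions admit an exponential quantum advantage in communication?
For two parties, it is now known that functions of the form $f(x\wedge y)$ do not.
We study the same question for $k\ge3$ parties in the number-on-forehead model, where the
$\AND$-functions $f(x^1\wedge\dots\wedge x^k)$ include Set Disjointness and Generalized
Inner Product. The two-party theory rests on the sparsity of $f$, which no longer governs
communication once there is a third player.

We rule out an exponential advantage for every fixed $k$ and every total Boolean
function $f$. If $f\circ\AND_k$ has a bounded-error quantum protocol of cost $q\ge2$, then it
has a \emph{deterministic} protocol of cost $q^{O(\log q)}\cdot(\log n)^{O(1)}$. The dependence
on $q$ is polynomial when $f$ is monotone, and more generally when $f$ has polylogarithmic
alternation. Whether it is polynomial for all $f$ remains open.

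The proof passes through the monotone certificate complexity of $f$. We show that an
efficient quantum protocol forces short monotone certificates, and that it then lets
deterministic players determine the value of such a certificate.
\end{abstract}

\section{Introduction}

Communication complexity is one of the few settings in which quantum advantage can be
proved without assumptions. Exponential advantages for partial functions have been known
for a long time. For total functions, the Log-Equivalence Conjecture of Shi and
Zhu~\cite{SZ09} predicted that quantum and randomized communication are polynomially
related. Gavinsky~\cite{Gav26} recently refuted it, and Le Gall~\cite{LeG26} strengthened
the separation. Totality alone therefore does not prevent an exponential advantage, and
one would like to know what additional structure does.

We study this question in the \emph{number-on-forehead} (NOF) model of Chandra, Furst and
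Lipton~\cite{CFL83}. There are $k$ players and $k$ inputs $x^1,\dots,x^k\in\{0,1\}^n$, and
player $j$ sees every input except $x^j$. We write $\Dcc(F)$, $\Rcc(F)$ and $\Qcc(F)$ for the
deterministic, public-coin randomized and quantum complexity of $F$, the last two with
error $1/3$. Quantum players may share random bits but no prior entanglement. The
comparison of $\Qcc$ and $\Rcc$ in this model was taken up by Lee, Schechtman and
Shraibman~\cite{LSS09}. Wang, Wu and Yang~\cite{WWY26} recently separated the two
exponentially for a partial three-party function. Randomized and deterministic NOF
protocols are exponentially separated even for total functions~\cite{BDPW10,KLM24}.

Our subject is the class of \emph{$\AND$-functions}
\[
(f\circ\AND_k)(x^1,\dots,x^k)=f(x^1\wedge\dots\wedge x^k),
\]
where $f:\{0,1\}^n\to\{0,1\}$ is total and $\wedge$ acts coordinatewise. This class contains
two central problems of the model, Generalized Inner Product~\cite{BNS92} and Set
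Disjointness.

For two players the class is well understood. Following Buhrman and de Wolf~\cite{BW01},
Razborov~\cite{Raz03} proved quantum--classical equivalence for symmetric $f$. Knop,
Lovett, McGuire and Yuan~\cite{KLMY21} bounded deterministic communication in terms of the
\emph{sparsity} of $f$, the number of monomials in its multilinear polynomial. The result
closest to ours is that of Bhattacharya, Byramji, Chattopadhyay, Dahiya and
Lovett~\cite{BBCDL26}. They showed that large sparsity forces large quantum communication,
and deduced $\Dcc(f\circ\AND_2)=O(\Qcc(f\circ\AND_2)^7\log^2 n)$ for every $f$.

Much less is known for three or more players. Polynomial lower bounds for Set
Disjointness were obtained in~\cite{LS09,CA08} and improved by
Sherstov~\cite{She16,She14}. These methods also handle symmetric outer functions, and
arbitrary outer functions when the gadget embeds both AND and OR. To our knowledge, the
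following question was open even for three players and monotone $f$.

\begin{question}
Can quantum or randomized NOF protocols for a total $\AND$-function be exponentially more
efficient than deterministic ones, beyond factors polylogarithmic in $n$?
\end{question}

We show that they cannot. The \emph{alternation} $\alt(f)$ is the largest number of times
that $f$ changes value along a chain in the Boolean cube. Monotone functions have
alternation at most one.

\begin{theorem}\label{thm:main}
Fix $k\ge2$. Let $f:\{0,1\}^n\to\{0,1\}$ be any Boolean function, let $F=f\circ\AND_k$, and let
$q=\Qcc(F)+2$. Then:
\begin{enumerate}
\item $\Dcc(F)\le q^{O(\log q)}\cdot(\log n)^{6k-2}$.
\item $\Dcc(F)=O\big(q^{12}\cdot\alt(f)^2\cdot\log^2 n\big)$.
\end{enumerate}
The same bounds hold with $\Rcc$ in place of $\Qcc$.
\end{theorem}

For example, a polylogarithmic quantum protocol yields a deterministic protocol of cost
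$2^{O((\log\log n)^2)}$ for every $f$, and of polylogarithmic cost for monotone $f$. Some
dependence on $n$ is necessary (Remark~\ref{rem:n}). The first bound is quasi-polynomial:
we do not obtain a polynomial relation for all $f$, and for $k=2$ the bound
of~\cite{BBCDL26} is stronger.

\subsection{Our Results}

Sparsity cannot be the right measure for three players. Consider
\[
f(z)=(z_1\vee z_2)\wedge(z_3\vee z_4)\wedge\dots\wedge(z_{n-1}\vee z_n),
\]
which has sparsity $3^{n/2}$. The function $f\circ\AND_2$ contains Set Disjointness. In
contrast, $f\circ\AND_3$ costs three bits: a violated clause is witnessed by zeros on at most
two foreheads, and the remaining player sees both.

We work instead with the \emph{monotone certificate complexity} $\mcc(f)$. This is the number
of zeros of an input that must be revealed to certify its value when all of its ones are
given for free. It was introduced in~\cite{KLMY21} as hitting set complexity and studied
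further in~\cite{BJKM24}. Theorem~\ref{thm:main} follows from two results, in which $k$ may
grow and all hidden constants are absolute.

\begin{theorem}\label{thm:protocol}
For every $k\ge2$ and every Boolean function $f$, with $q=\Qcc(f\circ\AND_k)+2$,
\[
\Dcc(f\circ\AND_k)\le 2^{O(k)}\cdot q^8\cdot\mcc(f)^2\cdot\log^2 n .
\]
\end{theorem}

\begin{theorem}\label{thm:cert}
For every $k\ge2$ and every Boolean function $f$, with $q=\Qcc(f\circ\AND_k)+2$,
\[
\mcc(f)\le 2^{O(k(k+\log q)^2)}\cdot(\log n)^{3k-2}.
\]
\end{theorem}

The quantum protocol is used only to rule out a randomized reduction from unique
disjointness (Lemma~\ref{lem:embed}). The proofs thus show more: an $\AND$-function that is
hard for deterministic players contains a large instance of unique disjointness.

\subsection{Proof overview}

Identify each $x^j$ with its set of zeros $X_j$. The players must then compute
$g(X_1\cup\dots\cup X_k)$ for a set function $g$. Call a set $P$ a \emph{violator} of a set $Y$
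if adding $P$ to $Y$ changes the value of $g$.

\medskip\noindent\textbf{The basic obstruction.}
Suppose that $Y$ has many violators, each split into $k$ parts, one for each forehead.
Suppose also that adding incomplete violators, each missing some part, does not affect
$g$. Computing $g$ then amounts to deciding whether some violator is complete, which is
unique disjointness. So if the quantum cost is small, incomplete violators must affect
$g$. We use this fact in both halves of the proof.

\medskip\noindent\textbf{From certificates to a protocol.}
The players keep a list of candidate certificates. An incomplete candidate can be checked
by a single player. By the basic obstruction, the union of a few random incomplete
candidates, if it lay inside the input, would refute a constant fraction of the candidates
for one of the two output values. The players try to build such a union inside the input,
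one piece at a time. If they succeed, many candidates are refuted. If they get stuck, they
learn that many candidates are absent. Discarding a fixed fraction of candidates in each
phase follows the pattern of Yannakakis's protocol~\cite{Yan91}. The rule ``extend a short
fingerprint or discard many elements'' is familiar from the container
method~\cite{BMS15,ST15}.

\medskip\noindent\textbf{Short certificates.}
This half is harder. For two players, Knop et al.~\cite{KLMY21} round a fractional
certificate by a union bound over monomials, but we may have exponentially many
monomials. We instead show how to halve any long certificate. By a boosting argument, it
suffices to find a small set that keeps the right value when a random test set is added.
We take the union of many test sets and keep a random fraction of it. Two things must be
proved: that the fractional certificate of this union also works for a fresh test set, and
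that subsampling preserves the value. The first follows from entropy regularization. The
second follows from the basic obstruction, which lets us shrink violators until they have
fewer than $k$ elements. A random set is very unlikely to have many violators that small.

\paragraph*{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} derives the structural
consequences of an efficient quantum protocol. Section~\ref{sec:protocol} proves
Theorem~\ref{thm:protocol}. Section~\ref{sec:cert} proves Theorem~\ref{thm:cert} and deduces
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We assume that $n\ge2$ and that $f$ is not constant. Logarithms are to base $2$, and all sets
are subsets of $[n]$ unless stated otherwise. There are at most $(n+1)^u$ sets of size at
most $u$. A \emph{$\rho$-sample} of $Z$ contains each element of $Z$ independently with
probability $\rho$.

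\paragraph*{Set functions}
Let $g(U)$ be the value of $f$ on the string whose set of zeros is $U$. If $X_j$ is the set of
zeros of $x^j$, then $F(x^1,\dots,x^k)=g(X_1\cup\dots\cup X_k)$.

\begin{definition}[Monotone complexity measures]
A \emph{block} of $U$ is a set $B\subseteq U$ with $g(U\setminus B)\ne g(U)$. The \emph{monotone
block sensitivity} $\mbs(f)$ is the largest number of pairwise disjoint blocks of any one
set. A \emph{certificate} for $U$ is a set $C\subseteq U$ such that $g(V)=g(U)$ whenever
$C\subseteq V\subseteq U$. We let $\mcc(f)$ be the maximum over $U$ of the size of a smallest
certificate for $U$.
\end{definition}

\begin{definition}[Violators]
A \emph{violator} of $Y$ is a set $P$ with $g(Y\cup P)\neq g(Y)$. It is \emph{minimal} if no proper
subset of $P$ is a violator of $Y$.
\end{definition}

A set $C\subseteq U$ is a certificate for $U$ exactly when no subset of $U$ is a violator of $C$.
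A minimal violator $P$ of $Y$ is nonempty and disjoint from $Y$, and each of its elements
forms a block of $Y\cup P$. In particular, $|P|\le\mbs(f)$.

\begin{theorem}[\cite{KLMY21}]\label{thm:frac}
There is a number $M=O(\mbs(f)^2)$, with $M\ge1$, such that for every set $U$ some probability
distribution $p$ on $[n]$ satisfies $p(B)\ge1/M$ for all blocks $B$ of $U$.
\end{theorem}

In the notation of~\cite{KLMY21}, this is $\mathrm{FHSC}=\mathrm{FMBS}=O(\mathrm{MBS}^2)$.

\paragraph*{Communication complexity}
Classical players write on a common blackboard, and quantum protocols are as
in~\cite{LSS09}. The input to unique disjointness, $\UDISJ_{t,k}$, is a matrix
$a\in\{0,1\}^{k\times t}$ whose $j$th row is on the forehead of player $j$. The promise is that $a$
has no all-ones column (a \emph{disjoint} input) or exactly one (an \emph{intersecting} input).
The players must decide which.

\begin{theorem}[\cite{She14}]\label{thm:udisj}
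$\Qcc(\UDISJ_{t,k})=\Omega\big(\sqrt t/(2^kk)\big)$.
\end{theorem}

\section{Local Structure from Disjointness}\label{sec:local}

For the rest of the paper, fix $f$ and $k$, let $q=\Qcc(F)+2$, and put
\[
t=2^{c_0k}q^2,
\]
where $c_0$ is a sufficiently large absolute integer constant.

\begin{definition}[Embeddings]
An \emph{embedding} uses shared randomness to choose a bit $\beta$ and a map from matrices
$a\in\{0,1\}^{k\times t}$ to sets $X_1,\dots,X_k$, where $X_j$ depends only on row $j$ of $a$. It
\emph{fires} on $a$ if $g(X_1\cup\dots\cup X_k)\ne\beta$.
\end{definition}

\begin{lemma}\label{lem:embed}
There is no embedding that, for some $\alpha$, fires with probability at most $\alpha$ on every
disjoint input and at least $\alpha+1/5$ on every intersecting input.
\end{lemma}

\begin{proof}
Player $j$ can compute $X_l$ for all $l\ne j$. So the players can run the protocol for $F$,
amplified to error $1/100$, on a constant number of independent copies of the embedding.
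Comparing the fraction of copies that fire with $\alpha+1/10$ solves $\UDISJ_{t,k}$ at cost
$O(kq)$. For large $c_0$, this contradicts Theorem~\ref{thm:udisj}.
\end{proof}

Our first application is the standard embedding of disjointness into disjoint blocks, as
in~\cite{KLMY21}.

\begin{claim}\label{clm:mbs}
$\mbs(f)<t$. Hence every minimal violator has fewer than $t$ elements.
\end{claim}

\begin{proof}
If $B_1,\dots,B_t$ are disjoint blocks of $U$, take $\beta=g(U)$ and
$X_j=U\setminus\bigcup_{i:a_{ji}=1}B_i$. This embedding fires on all intersecting inputs and on no
disjoint input.
\end{proof}

The next claim is a form of Clarkson's sampling lemma~\cite{Cla95,GW01}.

\begin{claim}\label{clm:delete}
Let $U=Y\cup E_1\cup\dots\cup E_K$. Call $i$ \emph{pivotal} if $Y\cup\bigcup_{l\ne i}E_l$ is not a
certificate for $U$.
\begin{enumerate}
\item Fewer than $t$ indices are pivotal.
\item Let $u\ge0$ and $L\ge1$ be integers with $uL\le K$. If $u$ of the sets $E_i$, chosen uniformly
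at random, are omitted from the union, then the value of $g$ changes with probability at
most $t/L$.
\end{enumerate}
\end{claim}

\begin{proof}
A pivotal index $i$ gives a block of $U$ whose elements lie in $E_i$ and in none of the other
sets. These blocks are disjoint, which proves (1). For (2), choose $L$ disjoint groups of $u$
indices uniformly at random. Merge each group into one set, absorb the remaining sets into
$Y$, and apply (1). By symmetry, the first group is pivotal with probability at most $t/L$.
\end{proof}

\paragraph*{Split sets}
A \emph{split set} is a $k$-tuple $T=(T_1,\dots,T_k)$ of sets. We write $\overline T=\bigcup_lT_l$ for
its union and $T^{-j}=\bigcup_{l\ne j}T_l$ for its \emph{$j$th view}. For $c\in\{0,1\}^k$, let
$T[c]=\bigcup_{l:c_l=1}T_l$.

Given a set $Y$ and split sets $T^1,\dots,T^t$, the \emph{standard embedding} takes $\beta=g(Y)$ and
$X_j=Y\cup\bigcup_{i:a_{ji}=1}T^i_j$. If $a_i$ denotes the $i$th column of $a$, then
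\[
X_1\cup\dots\cup X_k=Y\cup T^1[a_1]\cup\dots\cup T^t[a_t].
\]

We first show that once many random views are present, a whole split set rarely matters.

\begin{lemma}\label{lem:views}
Let $\nu$ be a distribution on split sets. Let $Y$ be a union of $40kt^2$ views of independent
samples from $\nu$, with $40t^2$ of them being $j$th views for each $j$. If $T\sim\nu$ is independent
of $Y$, then
\[
\Pr[g(Y\cup\overline T)\ne g(Y)]\le1/4.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon$ be this probability. A \emph{batch} is a union of $kt$ views of independent samples,
$t$ for each $j$. Thus $Y$ is a union of $40t$ independent batches. Use the standard embedding
with this $Y$ and independent $T^1,\dots,T^t\sim\nu$.

Fix a disjoint input $a$. Each $T^i[a_i]$ lies in a view of $T^i$ whose index is determined by
$a$. After adding further independent samples, $\bigcup_iT^i[a_i]$ is therefore contained in a
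batch $E$ that is independent of $Y$. The $40t+1$ batches are exchangeable, so by
Claim~\ref{clm:delete}(1), $E$ is pivotal with probability at most $1/40$. If $E$ is not pivotal,
the embedding does not fire.

Now fix an intersecting input whose all-ones column is $i$. Apply the same argument to the
other columns, with $\overline{T^i}$ as the base set in Claim~\ref{clm:delete}. It shows that
$g(\bigcup_jX_j)=g(Y\cup\overline{T^i})$ except with probability $1/40$. So the embedding fires with
probability at least $\varepsilon-1/40$. If $\varepsilon>1/4$, this contradicts Lemma~\ref{lem:embed}.
\end{proof}

Next we show that a large family of disjoint violators can be traded for a family of
smaller ones.

\begin{lemma}\label{lem:narrow}
Let $\mathcal P$ be a nonempty family of pairwise disjoint violators of $Y$, each a subset of $Z$
of size at most $m$, where $m\ge k$. Then there is a set $S\subseteq Z$ with $|S|\le tm$ such that
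$Y\cup S$ has at least $|\mathcal P|/(4t)$ pairwise disjoint violators, each a subset of $Z$ of size
at most $m-\lfloor m/k\rfloor$.
\end{lemma}

\begin{proof}
Partition each member of $\mathcal P$ into $k$ parts whose sizes differ by at most one. Since
$x-\lfloor x/k\rfloor$ is nondecreasing on the integers, every view has size at most
$m-\lfloor m/k\rfloor$. Use the standard embedding with $Y$ and independent, uniformly random members
$T^1,\dots,T^t$ of $\mathcal P$.

By Lemma~\ref{lem:embed}, the embedding errs with probability at least $1/4$ on some input $a$.
Here an error means firing if $a$ is disjoint, and not firing if $a$ is intersecting. Reorder
the columns so that the all-ones column, if any, is first, and put
$Y_i=Y\cup T^1[a_1]\cup\dots\cup T^i[a_i]$. In the disjoint case $g(Y_0)=\beta$, and in the
intersecting case $g(Y_1)\neq\beta$. So an error implies $g(Y_i)\ne g(Y_{i-1})$ for some column $i$
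that is not all ones. For some fixed such $i$, this event has probability at least $1/(4t)$.

By averaging, fix $T^1,\dots,T^{i-1}$ so that the bound still holds, and let
$S=\bigcup_{l<i}T^l[a_l]$. Then $T[a_i]$ is a violator of $Y\cup S$ for at least a $1/(4t)$ fraction
of the members $T$ of $\mathcal P$. These sets are pairwise disjoint, and each lies in a view.
\end{proof}

Let $\Lambda=(4t)^{\lceil 2k\ln t\rceil}$.

\begin{corollary}\label{cor:narrow}
Let $N>0$. Suppose that $Y$ has at least $\Lambda N$ pairwise disjoint violators contained in $Z$.
Then for some $S\subseteq Z$ with $|S|\le2kt^2$, the set $Y\cup S$ has at least $N$ pairwise disjoint
violators contained in $Z$, each of size less than $k$.
\end{corollary}

\begin{proof}
Pass to minimal violators, so that we may start with $m=t$. Apply Lemma~\ref{lem:narrow}
repeatedly while $m\ge k$. Each step multiplies $m$ by at most $1-1/(2k)$. Hence there are at
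most $\lceil2k\ln t\rceil$ steps, and the added sets have total size at most
$t^2\sum_{i\ge0}(1-1/(2k))^i=2kt^2$.
\end{proof}

\section{Deterministic Protocols from Certificates}\label{sec:protocol}

\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Let $w=\mcc(f)$ and $s=40kt^2$, and write $W=X_1\cup\dots\cup X_k$. A \emph{candidate} is a split set
$T$ with $\sum_j|T_j|\le w$. Its \emph{color} is $g(\overline T)$. The number $N$ of candidates is at
most $(kn+1)^w$.

Take a smallest certificate for $W$, and assign each of its elements to a forehead that
contains it. This gives a candidate $T^*$ of color $g(W)$, with $T^*_j\subseteq X_j$ for all $j$. The
players keep a public list, which initially holds all candidates, and they never discard
$T^*$. Once the list has only one color, they output that color. Until then, they repeat the
following phase.

\medskip\noindent\textbf{The potential.}
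Let $\nu_c$ be the uniform distribution on the listed candidates of color $c$, and let
$\nu=(\nu_0+\nu_1)/2$. Say that $Y$ \emph{refutes} $T$ if $g(Y\cup\overline T)\ne g(\overline T)$. No subset of
$W$ refutes $T^*$. Let $\varphi(Y)$ be the fraction of the listed candidates of color $1-g(Y)$ that
$Y$ refutes. Then
\[
1-\varphi(Y)=\Pr_{T\sim\nu_{1-g(Y)}}[g(Y\cup\overline T)\ne g(Y)]
\le2\Pr_{T\sim\nu}[g(Y\cup\overline T)\ne g(Y)].
\]
Fix a sequence $j_1,\dots,j_s$ in which every player appears $40t^2$ times. For $0\le i\le s$,
define
\[
\Phi_i(Y)=\E\Big[\varphi\Big(Y\cup\bigcup_{i<l\le s}(T^l)^{-j_l}\Big)\Big],
\]
where the $T^l$ are independent samples from $\nu$. Lemma~\ref{lem:views} gives
$\Phi_0(\emptyset)\ge1/2$.

\medskip\noindent\textbf{One phase.}
The players try to build public sets $\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_s\subseteq W$ with
$\Phi_i(Y_i)\ge\frac12-\frac i{4s}$. Given $Y_{i-1}$, let $\mathcal G$ be the set of listed candidates $T$
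with
\[
\Phi_i(Y_{i-1}\cup T^{-j_i})\ge\frac12-\frac i{4s}.
\]
The left side is at most $1$, and its mean under $\nu$ is $\Phi_{i-1}(Y_{i-1})$. Hence
$\nu(\mathcal G)\ge1/(4s)$.

Player $j_i$ looks for some $T\in\mathcal G$ with $T_l\subseteq X_l$ for all $l\ne j_i$, a condition that
she can check alone.
\begin{itemize}
\item If she finds one, she announces it, and the players set $Y_i=Y_{i-1}\cup T^{-j_i}$.
\item Otherwise she announces failure. Then $T^*\notin\mathcal G$, so the players discard all of
$\mathcal G$ and end the phase.
\end{itemize}
If all $s$ steps succeed, then $\varphi(Y_s)\ge1/4$, and the players discard all candidates refuted
by $Y_s$.

\medskip\noindent\textbf{Cost.}
Every phase discards at least a $1/(4s)$ fraction of the listed candidates of some color.
The product of the sizes of the two color classes starts at no more than $N^2$, so it reaches
zero within $8s\ln N+1$ phases. A phase costs $O(s\log N)$ bits. The total is
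\[
O(s^2\log^2N)=O\big(k^2t^4w^2\log^2(kn+1)\big)\le2^{O(k)}q^8w^2\log^2n.\qedhere
\]
\end{proof}

\section{Bounding Monotone Certificates}\label{sec:cert}

For monotone functions, $\mcc(f)=\mbs(f)$~\cite{BJKM24}, so Claim~\ref{clm:mbs} already bounds the
certificates. In general the two measures differ.

\begin{example}
Fix a tournament on $[n]$, and let $g(U)=1$ if some vertex of $U$ beats all the others in $U$.
If $U$ has a winner, then every block of $U$ contains it. If $U$ has none, then $m$ disjoint
blocks expose $m$ distinct winners. Of any two of these winners, one lies in the block of
the other, so $\binom m2\le m$. Thus $\mbs(f)\le3$. On the other hand, if $[n]$ has no winner, then
every vertex must be beaten by some member of any certificate for $[n]$. For a random
tournament this requires $\Omega(\log n)$ vertices.
\end{example}

\paragraph*{Proof overview}
Suppose that the smallest certificate for a set $W$ has large size $w$. We construct a
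certificate of size at most $w/2$.

\medskip\noindent\textbf{Step 1: Amplification.}
Consider a property that usually survives the deletion of a few samples. If a fresh sample
is unlikely to produce it, then a union of many samples has it with exponentially small
probability (Lemma~\ref{lem:amp}).

\medskip\noindent\textbf{Step 2: Subsampling.}
If no small deletion from a set changes its value, then keeping only a small random fraction
of the set is unlikely to change the value (Lemma~\ref{lem:sample}).

\medskip\noindent\textbf{Step 3: Stable fractional certificates.}
For any distribution on test sets of size at most $w$, we find a much smaller set whose union
with most tests has value $g(W)$ (Lemma~\ref{lem:weak}).

\medskip\noindent\textbf{Step 4: Boosting.}
The minimax theorem and Step 1 combine these small sets into a certificate.

\paragraph*{Parameters}
Let $M=O(t^2)$ be given by Theorem~\ref{thm:frac} and Claim~\ref{clm:mbs}. Set
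\begin{align*}
\ell_1&=\lceil2kt^2\log(n+1)\rceil+7,& K_1&=12t\ell_1,& r&=\lceil2^{15}M^3\ln n\rceil,\\
\ell_2&=\lceil t\log(n+1)\rceil+2,& K_2&=12t\ell_2,&\theta&=1/(512\,rK_2),
\end{align*}
and
\[
\rho=\theta/K_1,\qquad N=64(t/\rho)^{k-1},\qquad d=t\Lambda N,\qquad w_0=8MK_2d.
\]
We have $t/\rho=O(kt^{12}\log^3n)$ and $\log t=O(k+\log q)$. Therefore
\begin{equation}\label{eq:w0}
2t\le w_0\le2^{O(k(k+\log q)^2)}(\log n)^{3k-2}.
\end{equation}

\subsection{Amplification and Subsampling}

\begin{lemma}\label{lem:amp}
Let $K\ge\ell\ge1$ be integers, let $Y_0$ be a fixed set, and let $E_1,\dots,E_K$ be independent,
identically distributed random sets. Put $Y_i=Y_0\cup E_1\cup\dots\cup E_i$. Suppose that two families
of sets $\mathcal A$ and $\mathcal B$ satisfy the following conditions.
\begin{enumerate}
\item For every $i$ and every outcome of $E_1,\dots,E_{i-1}$, the conditional probability that
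$Y_i\in\mathcal B$ is at most $1/16$.
\item For every outcome with $Y_K\in\mathcal A$ and every $0\le u<\ell$, omitting $u$ uniformly random
sets among $E_1,\dots,E_K$ leaves a union in $\mathcal B$ with probability at least $3/4$.
\end{enumerate}
Then $\Pr[Y_K\in\mathcal A]\le2^{1-\ell}$.
\end{lemma}

\begin{proof}
Let $J$ count the indices $i$ with $K-\ell<i\le K$ and $Y_i\in\mathcal B$. By (1) and a union bound over
sets of indices, $\Pr[J\ge\ell/2]\le2^\ell\cdot16^{-\ell/2}=2^{-\ell}$.

Conditioned on $Y_K\in\mathcal A$, the sets $E_i$ remain exchangeable. So (2) gives
$\E[\ell-J\mid Y_K\in\mathcal A]\le\ell/4$. By Markov's inequality,
$\Pr[J\ge\ell/2\mid Y_K\in\mathcal A]\ge1/2$. The two bounds together prove the lemma.
\end{proof}

We apply this lemma with $K=12t\ell$. In that case Claim~\ref{clm:delete}(2) says that omitting
fewer than $\ell$ random sets changes the value of $g$ with probability at most $1/12$, whatever
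the base set is.

\begin{claim}\label{clm:count}
Let $Y$ and $Z$ be any sets, and let $E$ be a $\rho$-sample of $Z$. The expected number of minimal
violators $P\subseteq Z$ of $Y\cup E$ with $|P|<k$ is at most $2(t/\rho)^{k-1}$.
\end{claim}

\begin{proof}
Consider the pairs $(E,P)$ with $|P|=m$. Since $P$ is disjoint from $E$, the probability of
sampling $E$ is at most $\rho^{-m}$ times the probability of sampling $E\cup P$. Each element of
$P$ is a block of $Y\cup E\cup P$, and fewer than $t$ elements have this property. So a given set
$E\cup P$ comes from at most $t^m$ pairs. The expected number of violators of size $m$ is therefore
at most $(t/\rho)^m$. Summing over $1\le m<k$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:sample}
Suppose that $g(V)=1$ whenever $Y\subseteq V\subseteq Y\cup Z$ and $|Z\setminus V|<d$. Let $R$ be the union of
$K_1$ independent $\rho$-samples of $Z$. Then $\Pr[g(Y\cup R)=0]\le1/64$.
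\end{lemma}

\begin{proof}
Call a set \emph{$x$-exposed} if it has at least $x$ pairwise disjoint violators contained in $Z$,
each of size less than $k$.

\medskip\noindent\emph{Failure produces an exposed set.}
Suppose that $g(Y\cup R)=0$. As in Nisan's argument~\cite{Nis91}, take a maximal family of
pairwise disjoint minimal violators of $Y\cup R$ inside $Z$, and let $B$ be their union. The set
$(Y\cup Z)\setminus B$ contains $Y\cup R$. If $|B|<d$, then this set has value $1$, so $Z\setminus B$ contains
another minimal violator, contradicting maximality. Hence $|B|\ge d$, and the family has at
least $d/t=\Lambda N$ members. By Corollary~\ref{cor:narrow}, $Y\cup S\cup R$ is $N$-exposed for some $S$
with $|S|\le2kt^2$.

\medskip\noindent\emph{Exposed sets are rare.}
Fix $S$. Apply Lemma~\ref{lem:amp} to the $K_1$ samples, with $\ell=\ell_1$ and $Y_0=Y\cup S$. Let
$\mathcal A$ consist of the $N$-exposed sets and $\mathcal B$ of the $(N/2)$-exposed sets.

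Disjoint violators contain distinct minimal violators. So condition (1) follows from
Claim~\ref{clm:count} and Markov's inequality, since $2(t/\rho)^{k-1}/(N/2)=1/16$.

For condition (2), let $\mathcal P$ be a family showing that $Y_{K_1}$ is $N$-exposed. For each
$P\in\mathcal P\cup\{\emptyset\}$, the omission changes $g(Y_{K_1}\cup P)$ with probability at most $1/12$.
Hence, with probability at least $1-1/12-1/6=3/4$, the value is unchanged for $\emptyset$ and for at
least half of $\mathcal P$. In that case the remaining union is $(N/2)$-exposed.

Thus $Y\cup S\cup R$ is $N$-exposed with probability at most $2^{1-\ell_1}$. A union bound over $S$ gives
\[
\Pr[g(Y\cup R)=0]\le(n+1)^{2kt^2}\,2^{1-\ell_1}\le1/64.\qedhere
\]
\end{proof}

\subsection{Shrinking a Certificate}

Suppose that a smallest certificate $C$ for some set $W$ has size $w\ge w_0$. Negating $f$ if
necessary, assume that $g(W)=1$. Put
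\[
b=w/(2K_2),\qquad\text{so that}\qquad b/(4M)\ge d.
\]
The next proof uses the principle from learning theory that a strongly concave regularizer
makes an optimizer stable under the addition of a sample~\cite{BE02}.

\begin{lemma}\label{lem:weak}
Let $\mu$ be a distribution on subsets of $W$ of size at most $w$. There is a set $G\subseteq W$ with
$|G|\le b$ such that $\Pr_{U\sim\mu}[g(G\cup U)=0]\le1/16$.
\end{lemma}

\begin{proof}
\textbf{A regularized fractional certificate.}
Let $C\subseteq Z\subseteq W$, so that $g(Z)=1$. For a distribution $p$ on $[n]$, define
\[
v_Z(p)=\min\Big(\{1\}\cup\{p(Z\setminus V):V\subseteq Z,\ g(V)=0\}\Big),
\qquad
\Psi_Z(p)=v_Z(p)+\eta\,\Ent(p).
\]
Here $\Ent$ is Shannon entropy in nats, and $\eta=1/(4M\ln n)$. Let $p_Z$ be the maximizer of $\Psi_Z$
and let $\psi(Z)$ be the maximum. We have $0\le\eta\,\Ent\le1/(4M)$, so $0\le\psi(Z)\le5/4$.
Theorem~\ref{thm:frac} gives $\psi(Z)\ge1/M$, and hence
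\begin{equation}\label{eq:value}
v_Z(p_Z)\ge3/(4M).
\end{equation}

The function $v_Z$ is concave. By Pinsker's inequality, entropy is $1$-strongly concave with
respect to the $\ell_1$ norm. It follows that for every $p$,
\[
\Psi_Z(p)\le\psi(Z)-\tfrac\eta2\|p-p_Z\|_1^2 .
\]
If $C\subseteq Z'\subseteq Z$, then the definition gives $v_{Z'}(p)\ge v_Z(p)-p(Z\setminus Z')$. Applying the
last display to $Z'$ with $p=p_Z$, we obtain
\begin{equation}\label{eq:stable}
\tfrac\eta2\|p_Z-p_{Z'}\|_1^2\le\psi(Z')-\Psi_{Z'}(p_Z)\le\psi(Z')-\psi(Z)+p_Z(Z\setminus Z').
\end{equation}

\medskip\noindent\textbf{Stability.}
Draw $U_1,\dots,U_{2r}$ independently from $\mu$. Put $Z_i=C\cup U_1\cup\dots\cup U_i$ and $p_i=p_{Z_i}$.
For $l\le i$, consider the set of elements of $Z_i$ that lie in $U_l$ and in no other set of this
union. These $i$ sets are disjoint, and $p_i$ depends only on $Z_i$. By symmetry,
$\E[p_i(Z_i\setminus Z_{i-1})]\le1/i$. Summing \eqref{eq:stable} over $r<i\le2r$ gives
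\[
\frac\eta2\sum_{i=r+1}^{2r}\E\|p_i-p_{i-1}\|_1^2\le\frac54+1<3.
\]
Fix an index $i$ in this range with $\E\|p_i-p_{i-1}\|_1^2\le6/(\eta r)$. By Markov's inequality,
\begin{equation}\label{eq:close}
\Pr\big[\|p_i-p_{i-1}\|_1>1/(4M)\big]\le\frac{384M^3\ln n}{r}\le\frac1{64}.
\end{equation}

\medskip\noindent\textbf{The small set.}
Let $H=\{e\in Z_{i-1}:p_{i-1}(e)\ge2/b\}$, so that $|H|\le b/2$. Let $R$ be the union of $K_1$
independent $\rho$-samples of $Z_{i-1}$, and put $G=H\cup R$. This set is independent of $U_i$. Since
$|Z_{i-1}|\le2rw$, we have $\E|R|\le2rw\theta=b/128$. Hence $|G|\le b$ except with probability $1/64$.

Now fix $U_1,\dots,U_i$ with $\|p_i-p_{i-1}\|_1\le1/(4M)$. Consider any $V$ with
$H\cup U_i\subseteq V\subseteq Z_i$ and $g(V)=0$. By \eqref{eq:value},
\[
p_{i-1}(Z_i\setminus V)\ge\frac3{4M}-\frac1{4M}=\frac1{2M}.
\]
Every element of $Z_i\setminus V$ lies in $Z_{i-1}\setminus H$, and so has weight less than $2/b$. Therefore
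$|Z_{i-1}\setminus V|\ge b/(4M)\ge d$. This verifies the hypothesis of Lemma~\ref{lem:sample} for
$Y=H\cup U_i$ and $Z=Z_{i-1}$. We conclude that $g(G\cup U_i)=1$ except with probability $1/64$ over $R$.

Replace $G$ by $\emptyset$ whenever $|G|>b$. Together with \eqref{eq:close}, the bounds above give
$\Pr[g(G\cup U_i)=0]\le3/64$. Since $G$ is independent of $U_i\sim\mu$, some fixed outcome of $G$
satisfies the lemma.
\end{proof}

We finish with a minimax argument, of the kind used by Moran and Yehudayoff~\cite{MY16} for
sample compression.

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
By \eqref{eq:w0}, it suffices to show that $\mcc(f)<w_0$. Otherwise, take $W$, $C$ and $w$ as above.
By Lemma~\ref{lem:weak} and the minimax theorem, there is a distribution $\mathcal D$ on subsets of
$W$ of size at most $b$ such that
\begin{equation}\label{eq:minimax}
\Pr_{G\sim\mathcal D}[g(G\cup U)=0]\le1/16\qquad\text{for every }U\subseteq W\text{ with }|U|\le w.
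\end{equation}
Draw $G_1,\dots,G_{K_2}$ independently from $\mathcal D$, and let $C'$ be their union. Then
$|C'|\le K_2b=w/2$.

Fix $A\subseteq W$ with $|A|<t$. Apply Lemma~\ref{lem:amp} to the sets $G_i$, with $\ell=\ell_2$, $Y_0=A$ and
$\mathcal A=\mathcal B=g^{-1}(0)$. Each partial union has size at most $t+w/2\le w$, so condition (1)
follows from \eqref{eq:minimax}. Condition (2) follows from Claim~\ref{clm:delete}(2). Hence
\[
\Pr[g(C'\cup A)=0]\le2^{1-\ell_2}\le\tfrac12(n+1)^{-t}.
\]
By a union bound, some outcome $C'$ satisfies $g(C'\cup A)=1$ for all such $A$, including
$A=\emptyset$. By Claim~\ref{clm:mbs}, $C'$ has no minimal violator inside $W$. So $C'$ is a certificate
for $W$ of size at most $w/2$, contradicting the minimality of $C$.
\end{proof}

\subsection{Consequences}

\begin{claim}\label{clm:alt}
$\mcc(f)\le\alt(f)\cdot\mbs(f)$.
\end{claim}

\begin{proof}
Given $U$, start from the empty set. As long as the current set has a violator inside $U$, add
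a minimal one. Each step adds at most $\mbs(f)$ elements and changes the value of $g$, so there
are at most $\alt(f)$ steps. The final set is a certificate for $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Theorems~\ref{thm:protocol} and~\ref{thm:cert}. Part (2) follows from
Theorem~\ref{thm:protocol} and Claims~\ref{clm:mbs} and~\ref{clm:alt}, since $t=O(q^2)$ for fixed $k$.
Finally, quantum players can simulate a randomized protocol with overhead depending only on
$k$, so both bounds also hold in terms of $\Rcc(F)$.
\end{proof}

\begin{remark}\label{rem:n}
No bound in terms of $q$ alone is possible. For fixed $k\ge3$, Beame, David, Pitassi and
Woelfel~\cite{BDPW10} give functions $\Gamma:[m]^k\to\{0,1\}$ with $\Rcc(\Gamma)=O(1)$ and
$\Dcc(\Gamma)=\Omega(\log m)$. Divide $n=km$ coordinates into $k$ groups of size $m$. Let
$g(U)=\Gamma(i_1,\dots,i_k)$ if $U$ consists of element $i_l$ of group $l$ for each $l$, and let $g(U)=0$
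otherwise. Then $\Dcc(F)\ge\Dcc(\Gamma)=\Omega(\log n)$.

On the other hand, any two elements of $U$ are seen together by some player. So a constant
number of bits decides whether $U$ has the required form, and which player sees which
element. If nobody sees all $k$ elements, then each player misses exactly one, and the players
can run the protocol for $\Gamma$. Thus $\Rcc(F)=O(1)$.
\end{remark}

For fixed $k$, the only superpolynomial loss in the proof is the factor $\Lambda$ in
Corollary~\ref{cor:narrow}. A polynomial version of that corollary would make
Theorem~\ref{thm:main}(1) polynomial. By Theorem~\ref{thm:protocol}, so would a bound
$\mcc(f)\le(\mbs(f)\cdot\log n)^{O(1)}$ for all $f$. We leave both questions open.

\end{document}
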